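\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\bbC}{\mathbf{C}}
\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\bbE}{\mathbf{E}}
\newcommand{\rmM}{\mathbf{M}}
\newcommand{\rmh}{\mathrm{h}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\G}{\Gamma}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bspi}{\boldsymbol{\pi}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Short proofs of three Szeg\H{o} theorems\\ for unitary representations}
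\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin has studied three notions of entropy for representations, based on F\o lner sets, on invariant random orders, and on volumes in finite-dimensional representations. He showed that each is given by a Fuglede--Kadison determinant.

We give short proofs of all three theorems in their full generality. For the first two, we add $t$ times the regular character and compare derivatives in $t$. This needs only Hilbert space geometry and, for random orders, the mass-transport principle, which replaces the theory of subdiagonal algebras. For the third, we compare the relevant volumes with those of two ellipsoids.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Determinants over amenable groups}

Let $\phi$ be a positive definite function on $\bbZ$, and let $f$ be the density of the absolutely continuous part of its spectral measure. Szeg\H{o}'s limit theorem says that
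\[\big(\det[\phi(j-i)]_{i,j=1}^n\big)^{1/n}\to\exp\int\log f,\]
whatever the singular part may be~\cite{SimOPUC}. The main results of Austin's paper~\cite{Aus} are three non-commutative versions of this fact. Our purpose is to prove them more simply.

Let $\G$ be a countable group and let $\phi:\G\to\rmM_k$ be a positive definite function with values in the $k$-by-$k$ complex matrices. It has an absolutely continuous part $\phi_\ac$ relative to the regular representation, and this part has a Fuglede--Kadison determinant $\Delta\phi_\ac$. Section~\ref{sec:prelim} recalls the definitions. For finite nonempty $F\subset\G$, put $\phi[F]:=[\phi(g^{-1}h)]_{g,h\in F}$. A sequence $(F_n)$ of such sets is \textbf{right F\o lner} if $|F_n\triangle F_ng|/|F_n|\to0$ for each $g\in\G$.

\begin{mainthm}[Austin]\label{thm:A}
If $(F_n)$ is right F\o lner, then $(\det\phi[F_n])^{1/|F_n|}\to\Delta\phi_\ac$.
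\end{mainthm}

Deninger~\cite[Thm.~3.2]{Den} proved this when $\phi$ comes from a bounded invertible operator on $\ell^2(\G)^{\oplus k}$, and Li and Thom~\cite[Thm.~1.4]{LiTho} removed the invertibility. The proof in~\cite{Aus} uses exterior powers for the lower bound, and combines Deninger's theorem with a variational principle for the upper bound.

We use none of these. For $t>0$, each diagonal entry of $(\phi[F]+t)^{-1}$ is the squared length of a projection of one of $k$ fixed vectors. It follows that the normalized trace of this matrix converges from below along $(F_n)$. Integrating in $t$ then gives both bounds.

\subsection{Prediction from a random past}

Let $\Omega$ be the compact space of total orders on $\G$. The group acts on it by the rule that $gh<_{g\omega}gh'$ if and only if $h<_\omega h'$. Let $\mu$ be any invariant Borel probability measure on $\Omega$. Write $\phi(g)=[\langle\pi(g)v_j,v_i\rangle]_{i,j}$ for a unitary representation $\pi$, and let $R_\omega^\perp$ be the projection onto the orthogonal complement of $\{\pi(g)v_i:\ g<_\omega e,\ 1\le i\le k\}$. Here $\G$ need not be amenable.

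\begin{mainthm}[Austin]\label{thm:B}
We have
\[\int\log\det[\langle R_\omega^\perp v_j,R_\omega^\perp v_i\rangle]_{i,j}\ d\mu(\omega)=\log\Delta\phi_\ac.\]
\end{mainthm}

This extends the prediction theory of Helson and Lowdenslager~\cite{HelLow} to random pasts, which Kieffer~\cite{Kie} used in ergodic theory. Austin proves it by constructing one of Arveson's subdiagonal algebras~\cite{Arv} from a crossed product and applying Labuschagne's Jensen inequality~\cite{Lab}. We instead run the Gram--Schmidt process along the random order. One mass-transport identity then shows that the singular part contributes nothing, and computes the derivative in $t$.

\subsection{Volumes of typical vectors}

Let $\A$ be a separable unital C*-algebra. The \textbf{type} of a tuple $V=(v_1,\dots,v_k)$ in a representation $\pi$ is the completely positive map
\[\Phi^\pi_V(a):=[\langle\pi(a)v_j,v_i\rangle]_{i,j}\qquad(a\in\A).\]
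Let $\X(\pi,O)$ be the set of $k$-tuples whose type belongs to $O$. Suppose that $\bspi=(\pi_n)$ is a sequence of representations on $\bbC^{d_n}$ with $d_n\to\infty$, and write $B_d$ for the open unit ball of $\bbC^d$. The \textbf{almost periodic entropy} of a completely positive map $\phi:\A\to\rmM_k$ is
\[\rmh_{\bspi}(\phi):=\inf_O\limsup_{n\to\infty}\frac1{d_n}\log\frac{\vol\X(\pi_n,O)}{(\vol B_{d_n})^k},\]
where $O$ runs over the weak$^\ast$ open neighbourhoods of $\phi$. This is Austin's analog of Bowen's sofic entropy~\cite{Bow}. One says that $\phi$ is \textbf{asymptotically associated} to $\bspi$ if, for each such $O$, infinitely many of the sets $\X(\pi_n,O)$ are nonempty.

\begin{mainthm}[Austin]\label{thm:C}
If $d_n^{-1}\tr\pi_n(a)\to\tau(a)$ for all $a\in\A$, and $\phi$ is asymptotically associated to $\bspi$, then $\rmh_{\bspi}(\phi)=\log\Delta\phi_\ac$, where $\phi_\ac$ and $\Delta$ are taken relative to $\tau$.
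\end{mainthm}

Our proof keeps one approximation step from~\cite{Aus}, which we prove again. The rest is the formula for the volume of an ellipsoid and Chebyshev's inequality.

After Section~\ref{sec:prelim}, the three proofs can be read independently of each other.

\section{Representations and determinants}\label{sec:prelim}

\subsection{The determinant of a completely positive map}\label{subs:det}

This subsection gives the standard construction behind the symbol $\Delta\phi_\ac$ in the theorems. Representations are unital, inner products are linear in the first variable, $\tr$ is the unnormalized trace, and $\log0=-\infty$.

Let $\tau$ be a tracial state on $\A$, with GNS representation $\lambda$ and cyclic vector $\xi$. Let $\xi_i\in H_\lambda^{\oplus k}$ have $\xi$ in position $i$ and zeros elsewhere. Two representations are \textbf{disjoint} if the only bounded operator intertwining them is $0$.

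A completely positive map $\phi:\A\to\rmM_k$ is the type of a cyclic tuple $v_1,\dots,v_k$ in a separable representation $\pi$. This representation is uniquely the direct sum of a subrepresentation $\sigma$ disjoint from $\lambda$ and a subrepresentation contained in a multiple of $\lambda$. Let $z_i$ be the component of $v_i$ in $H_\sigma$. Then
\[\phi_\sing:=\Phi^\sigma_{z_1,\dots,z_k}\qquad\hbox{and}\qquad\phi_\ac:=\phi-\phi_\sing.\]
By the Radon--Nikodym theorem for traces (\cite{Dye}; see also~\cite[App.~F]{BroOza}), there is a unique non-negative self-adjoint operator $T$, affiliated to the commutant of $\lambda^{\oplus k}$, such that each $\xi_i$ lies in its domain and $\phi_\ac$ is the type of $T\xi_1,\dots,T\xi_k$. Define a measure $\nu$ on $[0,\infty)$ by
\[\int f\,d\nu=\sum_{i=1}^k\langle f(T^2)\xi_i,\xi_i\rangle\]
for bounded Borel $f$. It has mass $k$ and finite first moment. By definition,
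\[\log\Delta\phi_\ac=\int\log s\ d\nu(s)\in[-\infty,\infty).\]

\subsection{A biorthogonal system}\label{subs:dual}

In Theorems~\ref{thm:A} and~\ref{thm:B}, $\A$ is the full group C*-algebra and $\lambda$ is the left regular representation. Put $\I:=\G\times\{1,\dots,k\}$, with $\G$ acting on the first factor. Then $\Lambda:=\lambda^{\oplus k}$ acts on $L:=\ell^2(\I)$ by permuting the standard basis $(\delta_\alpha)_{\alpha\in\I}$, and $\xi_i=\delta_{e,i}$.

Fix $t>0$ and let $S:=(T^2+t)^{1/2}$. This operator commutes with $\Lambda$, has the same domain as $T$, and has a bounded inverse. In the representation $\rho:=\sigma\oplus\Lambda$ on $H:=H_\sigma\oplus L$, consider the vectors
\[x_{g,i}:=(\sigma(g)z_i,\ S\delta_{g,i})\qquad\hbox{and}\qquad y_{g,i}:=(0,\ S^{-1}\delta_{g,i}).\]
They satisfy $\rho(g)x_\alpha=x_{g\alpha}$ and $\rho(g)y_\alpha=y_{g\alpha}$. The definitions also give
\begin{align}
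\langle x_{h,j},x_{g,i}\rangle&=\phi(g^{-1}h)_{ij}+t\,1_{\{(g,i)=(h,j)\}},\label{eq:gram}\\
\langle x_\alpha,y_\beta\rangle&=1_{\{\alpha=\beta\}},\label{eq:dual}\\
\sum_{i=1}^k\|y_{e,i}\|^2&=r(t):=\int\frac{d\nu(s)}{s+t}.\label{eq:r}
\end{align}

\section{F\o lner sequences}\label{sec:amenable}

\subsection{Convergence of resolvents}

\begin{lem}\label{lem:span}
Every $y_\alpha$ lies in the closed span of the vectors $x_\beta$.
\end{lem}

\begin{proof}
Let $P$ be the projection onto the orthogonal complement of that span. It commutes with $\rho$, so disjointness gives $P=P_1\oplus P_2$, where $P_2$ commutes with $\Lambda$ and $P_2S\delta_{e,i}=0$ for all $i$. It is enough to show that $P_2=0$.

Any bounded $A$ commuting with $\Lambda$ satisfies $\sum_i\|A\delta_{e,i}\|^2=\sum_i\|A^\ast\delta_{e,i}\|^2$, since both sides equal $\sum_{g,i,j}|\langle A\delta_{e,i},\delta_{g,j}\rangle|^2$. Take $A=S_mP_2$, where $S_m:=\min(S,m)$ and $m\ge\sqrt t$. Then
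\[t\sum_i\|P_2\delta_{e,i}\|^2\le\sum_i\|S_mP_2\delta_{e,i}\|^2=\sum_i\|P_2S_m\delta_{e,i}\|^2\to0\qquad(m\to\infty).\]
So $P_2$ kills each $\delta_{e,i}$, and hence all their translates.
\end{proof}

\begin{prop}\label{prop:res}
For $t>0$, let $r_F(t):=|F|^{-1}\tr(\phi[F]+t)^{-1}$. Then $r_F(t)\le r(t)$ for every finite nonempty $F$, and $r_{F_n}(t)\to r(t)$ if $(F_n)$ is right F\o lner.
\end{prop}

\begin{proof}
Let $X$ be the linear map with columns $x_{g,i}$ for $g\in F$ and $1\le i\le k$, and let $P_F$ be the projection onto its image. By~\eqref{eq:gram} we have $X^\ast X=\phi[F]+t$, so $P_F=X(\phi[F]+t)^{-1}X^\ast$. If $g\in F$, then $X^\ast y_{g,i}=\delta_{g,i}$ by~\eqref{eq:dual}. Thus $\|P_Fy_{g,i}\|^2$ is the corresponding diagonal entry of $(\phi[F]+t)^{-1}$. Summing these entries and translating each term by $g^{-1}$, we get
\[r_F(t)=\frac1{|F|}\sum_{g\in F}\sum_i\|P_{g^{-1}F}\,y_{e,i}\|^2.\]
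This is at most $r(t)$ by~\eqref{eq:r}.

For any finite $D\subset\G$, the F\o lner property says that $g^{-1}F_n\supset D$ for all but $o(|F_n|)$ elements $g\in F_n$. Hence $\liminf_nr_{F_n}(t)\ge\sum_i\|P_Dy_{e,i}\|^2$. As $D$ increases to $\G$, the right-hand side tends to $r(t)$ by Lemma~\ref{lem:span}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $s\ge0$ we have
\[\log s=\int_0^\infty\Big(\frac1{1+t}-\frac1{s+t}\Big)\,dt,\]
and the integrand is at most $s/(1+t)^2$. This bound lets us apply the Fubini--Tonelli theorem to integrate in $s$ against $\nu$. We may also sum over the eigenvalues of $\phi[F]$. The results are
\begin{equation}\label{eq:two}
\begin{aligned}
\log\Delta\phi_\ac&=\int_0^\infty\Big(\frac k{1+t}-r(t)\Big)\,dt,\\
\frac1{|F|}\log\det\phi[F]&=\int_0^\infty\Big(\frac k{1+t}-r_F(t)\Big)\,dt.
\end{aligned}
\end{equation}
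By Proposition~\ref{prop:res}, the second integrand is at least the first, and converges to it along $(F_n)$. It is also at most $\tr\phi(e)/(1+t)^2$, which is integrable and independent of $F$. The reverse Fatou lemma now gives convergence of the integrals, even if the limit is $-\infty$.
\end{proof}

\subsection{Further remarks}

The use of a biorthogonal system to invert a covariance matrix goes back to Kolmogorov's work on interpolation~\cite{Kol}. Proposition~\ref{prop:res} is close in spirit to Simon's theorem~\cite{Sim78} that the resolvents of a decreasing sequence of quadratic forms see only the regular part of the limit. Lyons~\cite[Sec.~3]{Lyo} integrated resolvents as in~\eqref{eq:two} to express tree entropy through effective resistances.

Because~\eqref{eq:two} is exact, it also answers a question from~\cite[Subsec.~3.3]{Aus}.

\begin{cor}
Suppose that $\inf_F(\det\phi[F])^{1/|F|}=\Delta\phi_\ac$ whenever $\phi=\langle\lambda(\cdot)a,a\rangle$ for a finitely supported function $a$ on $\G$. Then $\G$ is amenable.
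\end{cor}

\begin{proof}
Given a finite $D\subset\G\setminus\{e\}$, take $a:=(|D|+1)\delta_e+1_D$. Then $\phi=\phi_\ac$ is finitely supported and nonzero on $D$, and $T$ is the modulus of right convolution by $a$. So $T$ is bounded and invertible, and $\log\Delta\phi_\ac$ is finite.

Let $(F_n)$ approach the infimum. Since $r_{F_n}\le r$, formula~\eqref{eq:two} shows that $r_{F_n}\to r$ in $L^1(0,\infty)$, and so almost everywhere along a subsequence. The empirical eigenvalue distributions of the matrices $\phi[F_n]$ are supported in $[0,\|T\|^2]$. By uniqueness of Stieltjes transforms, they converge weakly to $\nu$ along this subsequence. Convergence of second moments reads
\[\sum_g|\phi(g)|^2\,\frac{|F_n\cap F_ng^{-1}|}{|F_n|}\to\sum_g|\phi(g)|^2.\]
This forces $|F_n\triangle F_ng|/|F_n|\to0$ for all $g\in D$, and $D$ was arbitrary.
\end{proof}

\section{Random orders}\label{sec:order}

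\subsection{Orthogonalization and mass transport}

Fix $t>0$ and keep the notation of Subsection~\ref{subs:dual}. Extend each $\omega\in\Omega$ to $\I$ lexicographically: $(g,i)<_\omega(h,j)$ if $g<_\omega h$, or if $g=h$ and $i<j$. Let $w_\alpha(\omega)$ be the component of $x_\alpha$ orthogonal to $\{x_\beta:\ \beta<_\omega\alpha\}$. It is measurable in $\omega$, being the limit of the vectors obtained by restricting $\beta$ to larger and larger finite sets.

By~\eqref{eq:dual} we have $\langle w_\alpha,y_\alpha\rangle=1$, so we may define $u_\alpha:=w_\alpha/\|w_\alpha\|$. For each $\omega$ these vectors are orthonormal, and
\begin{equation}\label{eq:equiv}
u_{g\alpha}(g\omega)=\rho(g)u_\alpha(\omega).
\end{equation}
Finally, define a bounded operator $Y:H\to L$ by $Y(v',v''):=S^{-1}v''$. The coordinates of $Yv$ are the inner products $\langle v,y_\beta\rangle$.

\begin{prop}\label{prop:mtp}
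Almost surely, $(u_\alpha)_{\alpha\in\I}$ is an orthonormal basis of $0\oplus L$. Moreover,
\begin{equation}\label{eq:key}
\int\sum_{i=1}^k\|Yu_{e,i}(\omega)\|^2\,d\mu(\omega)=r(t).
\end{equation}
\end{prop}

\begin{proof}
Let $P_\omega$ be the projection onto the closed span of the vectors $u_\alpha(\omega)$. For $v\in H$, expand $\|P_\omega v\|^2=\sum_{g,i}|\langle v,u_{g,i}(\omega)\rangle|^2$ and integrate each term using~\eqref{eq:equiv} and the invariance of $\mu$. This gives
\begin{equation}\label{eq:mtp}
\int\|P_\omega v\|^2\,d\mu(\omega)=\int\sum_{g,i}|\langle\rho(g^{-1})v,u_{e,i}(\omega)\rangle|^2\,d\mu(\omega).
\end{equation}
We apply this identity three times.

\emph{Step 1.}\quad It shows that
\[v\mapsto\big(\langle\rho(g^{-1})v,u_{e,i}(\cdot)\rangle\big)_{(g,i)\in\I}\]
is a contraction from $H$ to $L\otimes L^2(\mu)$. This map intertwines $\rho$ with $\Lambda\otimes1$, which is a multiple of $\lambda$, so it vanishes on $H_\sigma\oplus0$. Since $H_\sigma$ is separable, each $u_{e,i}$ lies in $0\oplus L$ almost surely. By~\eqref{eq:equiv}, so does every $u_\alpha$.

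\emph{Step 2.}\quad Take $v=(0,\delta_{e,j})$ and sum over $j$. By Step 1 and Parseval's identity, the right-hand sides add up to $\int\sum_i\|u_{e,i}\|^2\,d\mu=k$. Each of the $k$ left-hand sides is at most $1$, so almost surely $P_\omega$ fixes every $(0,\delta_{e,j})$. By~\eqref{eq:equiv} and invariance, almost surely it fixes every $(0,\delta_\alpha)$. This proves the first assertion.

\emph{Step 3.}\quad Take $v=y_{e,j}$ and sum over $j$. By Step 2 and~\eqref{eq:r}, the left-hand sides add up to $r(t)$. The right-hand sides add up to $\int\sum_{i,\beta}|\langle y_\beta,u_{e,i}\rangle|^2\,d\mu$, which is the integral in~\eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For a finitely supported $c:\I\to\bbC$, put $q(c):=\|\sum_{g,j}c(g,j)\pi(g)v_j\|^2$. For $t\ge0$, let
\[D_i(\omega,t):=\inf\big\{q(c)+t\|c\|^2:\ c\in\delta_{e,i}+\spn\{\delta_\beta:\ \beta<_\omega(e,i)\}\big\},\]
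and let $G(t):=\int\sum_i\log D_i(\omega,t)\,d\mu(\omega)$. A Gram determinant is the product of the squared distances from each vector to the span of the earlier ones. Therefore the determinant in Theorem~\ref{thm:B} equals $\prod_iD_i(\omega,0)$, and our task is to show that $G(0)=\log\Delta\phi_\ac$.

\emph{Step 1.}\quad Fix $t>0$, and write $Xc:=\sum_\beta c(\beta)x_\beta$. By~\eqref{eq:gram} and~\eqref{eq:dual},
\[\|Xc\|^2=q(c)+t\|c\|^2\qquad\hbox{and}\qquad YXc=c.\]
In particular, $D_i(\omega,t)=\|w_{e,i}(\omega)\|^2$. Choose competitors $c_m$ in the infimum with $Xc_m\to w_{e,i}(\omega)$. Then $c_m\to Yw_{e,i}(\omega)$ in $L$. Using the same competitors at another parameter $t'>0$, we obtain
\begin{align*}
D_i(\omega,t')&\le\lim_m\big(\|Xc_m\|^2+(t'-t)\|c_m\|^2\big)\\
&=D_i(\omega,t)\big(1+(t'-t)\|Yu_{e,i}(\omega)\|^2\big).
\end{align*}
Take logarithms, use $\log(1+s)\le s$, sum over $i$ and integrate. By~\eqref{eq:key}, the outcome is
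\[G(t')\le G(t)+(t'-t)r(t)\qquad(t,t'>0).\]
Exchanging $t$ and $t'$ shows that $(G(t')-G(t))/(t'-t)$ lies between $r(t)$ and $r(t')$. Since $r$ is continuous, $G'=r$ on $(0,\infty)$.

\emph{Step 2.}\quad The function $\int\log(s+t)\,d\nu(s)$ also has derivative $r(t)$. Both functions are $k\log t+o(1)$ as $t\to\infty$, because $t\le D_i(\omega,t)\le t+\phi(e)_{ii}$ and $\nu$ has finite first moment. Hence
\[G(t)=\int\log(s+t)\,d\nu(s)\qquad(t>0).\]
As $t\downarrow0$, exchanging infima shows that $D_i(\omega,t)\downarrow D_i(\omega,0)$. Monotone convergence on both sides finishes the proof.
\end{proof}

\subsection{Further remarks}

Identity~\eqref{eq:mtp} is an instance of the mass-transport principle of H\"aggstr\"om~\cite{Hag} and Benjamini, Lyons, Peres and Schramm~\cite{BLPS}. The vectors $u_\alpha$ are the innovations of classical prediction theory. The analysis of wandering vectors in~\cite{HelLow,Arv,Aus} is a precursor of Proposition~\ref{prop:mtp}. What lets us avoid Jensen's inequality for triangular operators is that the derivative in $t$ involves only the squared norms in~\eqref{eq:key}.

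\section{Almost periodic entropy}\label{sec:AP}

Assume the hypotheses of Theorem~\ref{thm:C}, and use the notation of Subsection~\ref{subs:det}. We take $k=1$ until the last step of the proof, and write $v$ and $z$ for $v_1$ and $z_1$.

\subsection{Two ellipsoids}

\begin{lem}\label{lem:ell}
Let $c\in\A$ be positive and invertible.
\begin{itemize}
\item[a.] We have $\rmh_{\bspi}(\phi)\le\log\phi(c^{-2})+2\tau(\log c)$.
\item[b.] If $b\in\A$ and $O$ is an open set containing $\psi:=\phi(b^\ast(\cdot)b)+\tau(c(\cdot)c)$, then
\[\limsup_{n\to\infty}\frac1{d_n}\log\frac{\vol\X(\pi_n,O)}{\vol B_{d_n}}\ge2\tau(\log c).\]
\end{itemize}
\end{lem}

\begin{proof}
The ellipsoid $E_n:=\pi_n(c)B_{d_n}$ satisfies
\begin{equation}\label{eq:ell}
\frac1{d_n}\log\frac{\vol E_n}{\vol B_{d_n}}=\frac2{d_n}\tr\pi_n(\log c)\to2\tau(\log c).
\end{equation}

\emph{Part (a).}\quad For $R>\phi(c^{-2})$, the set $O:=\{\theta:\ \theta(c^{-2})<R\}$ is a neighbourhood of $\phi$, and $\X(\pi_n,O)=\sqrt R\,E_n$. Apply~\eqref{eq:ell} and let $R\downarrow\phi(c^{-2})$.

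\emph{Part (b).}\quad We may suppose that $O$ is defined by the conditions $|\theta(a)-\psi(a)|<\eps$ for finitely many self-adjoint elements $a$. By asymptotic association, for infinitely many $n$ there is a vector $w_n$ such that $\|w_n\|^2<\phi(1)+1$ and
\[|\Phi^{\pi_n}_{w_n}(b^\ast ab)-\phi(b^\ast ab)|<\eps/2\qquad\hbox{for each of these }a.\]
Consider only such $n$, and let $\zeta$ be uniformly distributed in $B_d$, where $d=d_n$. The type of $\pi_n(b)w_n+\pi_n(c)\zeta$ takes at $a$ the value
\begin{equation}\label{eq:three}
\Phi^{\pi_n}_{w_n}(b^\ast ab)+2\,\mathrm{Re}\langle\zeta,\pi_n(cab)w_n\rangle+\langle\pi_n(cac)\zeta,\zeta\rangle.
\end{equation}
In any orthonormal coordinates, the moments of $\zeta$ are~\cite[Prop.~1.4.9]{Rud}
\[\bbE|\zeta_i|^2=\frac1{d+1},\qquad\bbE|\zeta_i|^2|\zeta_j|^2=\frac{1+1_{\{i=j\}}}{(d+1)(d+2)}.\]
So $\bbE|\langle\zeta,p\rangle|^2=\|p\|^2/(d+1)$ for any vector $p$. If $A$ is self-adjoint, then diagonalizing it shows that $\langle A\zeta,\zeta\rangle$ has mean $\tr A/(d+1)$ and variance at most $\|A\|^2/d$.

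By Chebyshev's inequality, the second term in~\eqref{eq:three} tends to $0$ in probability and the third tends to $\tau(cac)$. Thus, for all large $n$ under consideration, $\X(\pi_n,O)$ contains at least half the volume of $\pi_n(b)w_n+E_n$. Now apply~\eqref{eq:ell}.
\end{proof}

\subsection{Choosing the ellipsoids}

The next lemma and its proof are a shortened form of Austin's approximation argument in~\cite[Sec.~2]{Aus}. They use two textbook facts.
\begin{itemize}
\item The commutation theorem~\cite[Chaps.~I.5--6]{Dix}: there is a conjugate-linear isometric involution $J$ of $H_\lambda$ such that $J\lambda(\A)'J=\lambda(\A)''$ and $JA\xi=A^\ast\xi$ for all $A\in\lambda(\A)'$.
\item Kaplansky's density theorem~\cite[Sec.~I.3.5]{Dix}: if $\rho$ is a representation and $Q\in\rho(\A)''$ is self-adjoint with spectrum in a compact interval, then $Q$ is a strong limit of operators $\rho(c)$, where each $c$ is self-adjoint with spectrum in that interval. By polynomial approximation, $\rho(f(c))\to f(Q)$ strongly for every continuous $f$ on the interval.
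\end{itemize}

\begin{lem}\label{lem:Kap}
There are positive invertible elements $c_m\in\A$ such that
\[\lambda(c_m)\xi\to T\xi,\qquad2\tau(\log c_m)\to\log\Delta\phi_\ac,\qquad\limsup_m\phi(c_m^{-2})\le1.\]
\end{lem}

\begin{proof}
For $0<\eps<1$, let $f_\eps(s):=\min(\max(\sqrt s,\eps),1/\eps)$, and let $C:=Jf_\eps(T^2)J\in\lambda(\A)''$. Then $f(C)\xi=f(f_\eps(T^2))\xi$ for every real continuous $f$ on $[\eps,1/\eps]$. Also $C^{-1}T\xi=TC^{-1}\xi$, since $T$ is affiliated to $\lambda(\A)'$.

By disjointness, the commutant of $\rho:=\sigma\oplus\lambda$ is block diagonal, so $\eps^{-1}\oplus C$ belongs to $\rho(\A)''$. Approximate it strongly by operators $\rho(c)$ with $\eps\le c\le1/\eps$. Since $\phi$ is the type of $(z,T\xi)$, along this approximation we have
\begin{gather*}
\lambda(c)\xi\to f_\eps(T^2)\xi,\qquad2\tau(\log c)\to\int\log f_\eps^2\,d\nu,\\
\phi(c^{-2})\to\eps^2\|z\|^2+\int\frac s{f_\eps(s)^2}\,d\nu(s).
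\end{gather*}
As $\eps\downarrow0$, these three limits tend to $T\xi$, $\log\Delta\phi_\ac$ and $\nu(0,\infty)\le1$. For the first and third, use dominated convergence: $f_\eps(s)^2$ and $s/f_\eps(s)^2$ are both at most $1+s$. For the second, use monotone convergence separately on $[0,1]$ and $(1,\infty)$. A diagonal choice gives $(c_m)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Step 1.}\quad Let $k=1$, and take $(c_m)$ from Lemma~\ref{lem:Kap}. Applying Lemma~\ref{lem:ell}(a) to $c_m$ and letting $m\to\infty$ gives $\rmh_{\bspi}(\phi)\le\log\Delta\phi_\ac$.

Since $v$ is cyclic for $\pi$, there are $b_m\in\A$ with $\pi(b_m)v\to z$. Then
\[\phi(b_m^\ast(\cdot)b_m)+\tau(c_m(\cdot)c_m)\to\phi_\sing+\phi_\ac=\phi.\]
Any open neighbourhood of $\phi$ therefore satisfies the hypothesis of Lemma~\ref{lem:ell}(b) for $b_m$ and $c_m$ once $m$ is large. This gives the reverse inequality.

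\emph{Step 2.}\quad For general $k$, we pass to $\rmM_k(\A)$ as in~\cite{Aus}. Each representation $\kappa$ of $\A$ gives a representation $\kappa^{(k)}$ of $\rmM_k(\A)$ on $H_\kappa^{\oplus k}$. If a tuple $V$ has type $\theta$, then the single vector $k^{-1/2}V$ has type
\[\widehat\theta([a_{ij}]):=\frac1k\sum_{i,j}\theta(a_{ij})_{ij}.\]
This vector is cyclic when the tuple is, and $\theta\mapsto\widehat\theta$ is a weak$^\ast$ homeomorphism. So $\widehat\phi$ is asymptotically associated to $\bspi^{(k)}:=(\pi_n^{(k)})$, and $\X(\pi_n^{(k)},\widehat O)=k^{-1/2}\X(\pi_n,O)$. Stirling's formula gives $k^{kd}\vol B_{kd}=e^{o(d)}(\vol B_d)^k$, and hence
\[\rmh_{\bspi^{(k)}}(\widehat\phi)=k^{-1}\rmh_{\bspi}(\phi).\]

The normalized traces of $\bspi^{(k)}$ converge to $\tau\otimes k^{-1}\tr$. The GNS representation of this state is $(\lambda^{\oplus k})^{(k)}$, with cyclic vector $k^{-1/2}(\xi_1,\dots,\xi_k)$. Intertwiners between representations of the form $\kappa^{(k)}$ are exactly the operators $A^{\oplus k}$ with $A$ an intertwiner over $\A$. Thus, for $\widehat\phi$, the data $\sigma$, $T$ and $\nu$ of Subsection~\ref{subs:det} become $\sigma^{(k)}$, $T^{\oplus k}$ and $\nu/k$. So $\log\Delta\widehat\phi_\ac=k^{-1}\log\Delta\phi_\ac$, and Step 1 for $\widehat\phi$ completes the proof.
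\end{proof}

\subsection{Further remarks}

Lemma~\ref{lem:ell}(a) condenses Austin's upper bound. Part (b) develops a remark in~\cite[Subsec.~6.6]{Aus}, where a random vector is added to a typical one to show that $\rmh_{\bspi}(\phi+\tau)\ge0$. Applying $b$ and $c$ to the two vectors before adding them makes that estimate sharp. As a result we need no concentration of measure, no transformation formula for $\rmh_{\bspi}$, no analysis of typical vectors for disjoint functionals, and no multiplicativity of the Fuglede--Kadison determinant.

\end{document}
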